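\documentclass[reqno,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Om{\Omega}
\def\R{\mathbb{R}}
\def\W{W^{1,p(\cdot)}}
\def\eps{\varepsilon}

\begin{document}

\title{The optimal moduli of continuity of the exponent for elliptic equations and obstacle problems with variable growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how continuous the exponent of the $p(x)$--Laplacian must be for three basic properties to hold. Let $\omega$ be a modulus of continuity of $\log p$. Bounded solutions of equations and obstacle problems are continuous if $\omega(r)\log\frac1r\le \log\log\log\frac1r-K$, with $K$ large. They may be discontinuous if $-K$ is replaced by $+K$. Smooth functions are dense in $\W$ for all such exponents if and only if $\int_0 r^{\omega(r)-1}dr=\infty$. The strong minimum principle holds for all such exponents if and only if $\int_0 dr/\omega(r)=\infty$; in particular, it fails for some H\"older continuous exponents.
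\end{abstract}

\section{Introduction}\label{s1}

Let $\Om$ be a bounded domain of $\R^N$, $N\ge2$. This paper concerns equations and obstacle problems governed by
$$\Delta_{p(x)}u:={\rm div}\,\big(|\nabla u|^{p(x)-2}\nabla u\big),$$
or by a more general operator $\mathcal Au=-{\rm div}\,a(x,\nabla u)$ with the same growth. Their theory is usually developed under the log-H\"older condition
\begin{equation}\label{log}
|p(x)-p(y)|\le \frac{C}{\log(1/r)},\qquad r=|x-y|\ \text{ small},
\end{equation}
which yields the density of smooth functions in $\W$ (see \cite{Z95,DHHR}) and the H\"older continuity of solutions \cite{Al,FZ}. Rodrigues, Sanch\'on and Urbano \cite{RSU} built the $L^1$--theory of the obstacle problem on \eqref{log} and $1<p<N$. They also carried the continuity of solutions over from the equation to the obstacle problem, through the Lewy--Stampacchia inequalities. Condition \eqref{log} is retained in later work on obstacle problems, such as \cite{BCP}. It is not, however, the natural limit for any of the following three properties.

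\emph{Continuity of solutions.} Alkhutov and Krasheninnikova \cite{AK} proved that solutions remain continuous if
\begin{equation}\label{log3}
|p(x)-p(y)|\le L\,\frac{\log\log\log(1/r)}{\log(1/r)}
\end{equation}
with $L$ small; see \cite{SV} for extensions. The discontinuous solutions in \cite{Z95,H,BDS} come from the lack of density of smooth functions, and so require exponents at least as rough as
\begin{equation}\label{log2}
|p(x)-p(y)|\le L\,\frac{\log\log(1/r)}{\log(1/r)}.
\end{equation}
It is natural to ask whether the third logarithm in \eqref{log3} is an artefact of the proof. For a radial model exponent, continuity does hold at the level \eqref{log2}, as shown by Skrypnik and Yevgenieva \cite{SY}. To our knowledge, the general case has remained open.

\emph{Density of smooth functions.} Zhikov \cite{Z04} proved density under \eqref{log2} with $L\le \inf p/N$. It can fail for large $L$ \cite{Z04,H}.

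\emph{The strong minimum principle.} This was proved for $C^1$ exponents in \cite{FZZ}, and by Harjulehto, H\"ast\"o, Latvala and Toivanen \cite{HHLT} for exponents slightly less regular than Lipschitz. We know of no result, in either direction, for general H\"older or log-H\"older exponents.

We find the threshold in all three cases. The main result is that \emph{the third logarithm cannot be removed}. For every value $\inf p\in(1,N)$, solutions are continuous under \eqref{log3} if $L<\inf p$, and need not be if $L>\inf p$. Hence there are discontinuous solutions far inside the range where smooth functions are dense. For density, the exact condition in \eqref{log2} is $L\le\inf p$, with no dependence on the dimension. For the strong minimum principle, the exact condition is Osgood's.

We work with the following notion of solution, in which $\W(\Om)$ is the space of all $u\in W^{1,1}(\Om)$ such that $|u|^{p(\cdot)}+|\nabla u|^{p(\cdot)}\in L^1(\Om)$.

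\begin{defn}\label{def}
A local solution of the obstacle problem for $\{f,\psi\}$ is a function $u\in \W(\Om)$, with $u\ge\psi$ a.e., such that
$$\int_\Om a(x,\nabla u)\cdot\nabla\varphi\,dx\ge\int_\Om f\varphi\,dx$$
for every compactly supported $\varphi\in\W(\Om)$ with $u+\varphi\ge\psi$ a.e.
\end{defn}

The choice $\psi\equiv-\infty$ gives the equation $\mathcal Au=f$. When moreover $f=0$ and $\mathcal A=-\Delta_{p(x)}$, we call $u$ a $p(\cdot)$--harmonic function.

The discontinuous solution arises as follows. Near the origin its gradient is large, so regions where $p$ is slightly larger behave as good conductors. We arrange them in thin conical layers which drift slowly from the polar axis to the equator as they approach the origin. Each layer takes the flux it receives out to a much larger scale, where that flux is negligible because $p<N$. With $m$ layers, the polar region is shielded up to an error $e^{-cm}$, at the price of a contrast $m^p$ in the conductivity. Making the errors summable over all scales produces the third logarithm.

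Several ideas come from earlier work. The logarithmic estimate behind the positive results goes back to Moser, and its sharp dependence on the ellipticity to Bombieri and Giusti \cite{BG}. We recall that A.~Guerra has recently announced linear anisotropic equations whose H\"older exponent attains this exponential dependence. We quote this from memory and do not use it, and we claim no priority for that phenomenon. The density proof combines Lipschitz truncation \cite{AF} with duality, as Zhikov did for weighted spaces \cite{Z13}, and first reduces to bounded functions, as in \cite{BGS}. The example of non-density refines the fractal constructions of \cite{FMM,BDS}.

Section \ref{s2} contains the hypotheses and the statements. Section \ref{s3} gives an \emph{a priori} lower bound for supersolutions and a comparison lemma. Continuity, density and the strong minimum principle are treated in Sections \ref{s4}, \ref{s5} and \ref{s6}, respectively.

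\section{Main results}\label{s2}

The Carath\'eodory field $a:\Om\times\R^N\to\R^N$ satisfies, for some $\alpha,\gamma>0$,
\begin{equation}\label{a}
a(x,\xi)\cdot\xi\ge\alpha|\xi|^{p(x)},\qquad |a(x,\xi)|\le\gamma|\xi|^{p(x)-1}.
\end{equation}
A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ that vanishes exactly at $0$. We say that the exponent $p$ \emph{has modulus} $\omega$ if
\begin{equation}\label{p}
1<\underline p\le p(x)\le\overline p<\infty,\qquad |\log p(x)-\log p(y)|\le\omega(|x-y|),
\end{equation}
for all $x,y\in\Om$. Measuring the oscillation of $\log p$ makes the criteria below independent of the values of $p$. Put
$$J(r):=r^{-\omega(r)},\qquad 0<r<1,$$
so that \eqref{log} corresponds to a bounded $J$. The symbol $\int_0$ denotes an integral over a small interval $(0,r_0)$.

\begin{thm}\label{thm1}
{\rm(i)} Assume \eqref{a}--\eqref{p}. There is $C_*=C_*(N,\underline p,\overline p,\alpha,\gamma)$ such that, if
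\begin{equation}\label{cont}
\int_0 e^{-C_*J(r)}\,\frac{dr}{r}=\infty,
\end{equation}
then every bounded local solution of the obstacle problem for $\{f,\psi\}$, with $f\in L^\infty(\Om)$ and $\psi\in C(\Om)$ or $\psi\equiv-\infty$, is continuous.

{\rm(ii)} Let $1<q<N$. There is $K=K(N,q)$ with the following property. In every sufficiently small ball $B$ centred at $0$ there is an exponent, with $q=p(0)\le p\le\overline p<N$ and
\begin{equation}\label{mod}
|\log p(x)-\log p(y)|\le\frac{\log\log\log(1/r)+K}{\log(1/r)},\qquad r=|x-y|,
\end{equation}
and a bounded $p(\cdot)$--harmonic function $u$ such that $u\ge e^{-4}$ and $u\le -e^{-4}$ a.e.\ in two opposite open cones with vertex $0$.
\end{thm}

\begin{rem}
{\rm The two parts match up to the constant in \eqref{cont}. Condition \eqref{cont} holds if $J(r)\le C_*^{-1}\log\log(1/r)$, while \eqref{mod} corresponds to $J(r)=e^K\log\log(1/r)$. More generally, suppose that $J$ is nonincreasing near $0$ and that the integral in \eqref{cont} converges with $e^{-K}$ in place of $C_*$. Then $t\mapsto\exp(-e^{-K}J(e^{-t}))$ is nonincreasing and integrable, so it is eventually smaller than $1/t$. The exponent in (ii) therefore has modulus $\omega$ when $B$ is small.

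Under \eqref{cont}, the non--coincidence set $\{u>\psi\}$ is open in the usual sense, and $\mathcal Au=f$ holds there.}
\end{rem}

The second theorem decides when smooth functions are dense.

\begin{thm}\label{thm2}
{\rm(i)} Assume \eqref{p} and
\begin{equation}\label{dens}
\int_0\frac{dr}{r\,J(r)}=\infty.
\end{equation}
Then every compactly supported $u\in\W(\Om)$ is a limit in $\W(\Om)$ of functions in $C_c^\infty(\Om)$, and $C^\infty(\Om)\cap\W(\Om)$ is dense in $\W(\Om)$.

{\rm(ii)} Suppose that \eqref{dens} fails, and let $1<q<N$ and $\eps>0$. There is an exponent in a ball, with modulus $\omega$ and $q\le p\le q+\eps$, for which continuous functions are not dense in $\W$.
\end{thm}

The exponent of Theorem \ref{thm1}(ii) satisfies \eqref{dens}, so there is no ambiguity about the function space in that example. Since
$$\underline p\,|\log p(x)-\log p(y)|\le|p(x)-p(y)|\le\overline p\,|\log p(x)-\log p(y)|,$$
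and $\overline p$ can be taken arbitrarily close to $q$ in both examples, we obtain the following.

\begin{cor}
Let $1<q<N$, and consider bounded exponents $p\ge q$.

{\rm(i)} Condition \eqref{log3} guarantees the continuity of bounded solutions if $L<q$, and does not if $L>q$.

{\rm(ii)} Condition \eqref{log2} guarantees the density of smooth functions if and only if $L\le q$.
\end{cor}

We do not decide the case $L=q$ in (i), which depends on the values of the constants in Theorem \ref{thm1}.

The last theorem shows that the strong minimum principle requires much more than \eqref{log}.

\begin{thm}\label{thm3}
{\rm(i)} Assume \eqref{a}--\eqref{p} and
\begin{equation}\label{osg}
\int_0\frac{dr}{\omega(r)}=\infty.
\end{equation}
A nonnegative supersolution $u\in\W(\Om)$ of $\mathcal Au=0$ either vanishes a.e.\ or is locally bounded away from zero.

{\rm(ii)} Suppose that \eqref{osg} fails, and let $1<\underline p<q$. There are a box $\Om$, an exponent $p=p(x_N)\in[\underline p,q]$ with modulus $\omega$, and a bounded $p(\cdot)$--harmonic function $u\ge0$, $u\not\equiv0$, that vanishes on a nonempty open subset of $\Om$.
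\end{thm}

\begin{rem}
{\rm Part (i) is essentially the result of \cite{HHLT}; we include the short proof. Part (ii) applies to $\omega(r)=r\log^2(1/r)$. Thus the strong minimum principle, unique continuation, and any Harnack inequality without an additive term all fail for an exponent that is H\"older continuous of every order less than one. In the language of the obstacle problem, a free boundary can appear with $\psi=0$ and $f=0$.}
\end{rem}

\section{A priori estimates}\label{s3}

Both Theorem \ref{thm1}(i) and Theorem \ref{thm3}(i) follow from the next lemma. Case (a) covers large gradients and case (b) covers small ones.

\begin{lem}\label{low}
Assume \eqref{a}--\eqref{p}. There is $C_0=C_0(N,\underline p,\overline p,\alpha,\gamma)\ge1$ with the following property. Let $B_{2r}\subset\Om$, and let $q$ and $\bar q$ be the infimum and supremum of $p$ in $B_{2r}$. Let $\ell>0$, $\Lambda\ge1$, $F\ge0$, and $\eps=\ell e^{-C_0\Lambda}$. Suppose that $0\le w\in\W(B_{2r})$ satisfies
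\begin{equation}\label{sup}
\int a(x,\nabla w)\cdot\nabla\varphi\,dx\ge-F\int\varphi\,dx
\end{equation}
for all bounded, nonnegative, compactly supported $\varphi\in\W(B_{2r})$ that vanish a.e.\ on $\{w\ge\ell\}$. Suppose also that either
\begin{itemize}
\item[{\rm(a)}] $r\le\eps$, \ $Fr\le1$, \ and \ $(\ell/r)^{\bar q-q}\le\Lambda^q$; \ or
\item[{\rm(b)}] $\ell\le r$, \ $F=0$, \ and \ $(r/\eps)^{\bar q-q}\le\Lambda^q$.
\end{itemize}
If $|\{w\ge\ell\}\cap B_r|\ge2^{-N}|B_r|$, then $w\ge\eps$ a.e.\ in $B_r$.
\end{lem}

\begin{proof}
Put $\bar w=w+\eps$, $V=\Lambda^{-1}\log(\ell/\bar w)$, and $A_k=\{V>k\}$ for $k\ge0$. On $A_0$, the function $s=\bar w/r$ takes values in $[\eps/r,\ell/r]$. Hence
$$\kappa\le s^{p(x)-q}\le\kappa\Lambda^q\quad\text{on }A_0,$$
with $\kappa=1$ in case (a) and $\kappa=\Lambda^{-q}$ in case (b).

Let $r\le\rho<R\le2r$, and take a cut-off function $\eta$ supported in $B_R$, equal to $1$ in $B_\rho$, with $|\nabla\eta|\le2/(R-\rho)$. Test \eqref{sup} with
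$$\varphi=\eta^{\bar q}\big(\bar w^{1-q}-(\ell e^{-k\Lambda})^{1-q}\big)^+.$$
By \eqref{a}, Young's inequality, and $(\bar q-1)p'(x)\ge\bar q$,
\begin{align*}
\int_{A_k}\eta^{\bar q}\,\bar w^{-q}|\nabla w|^{p(x)}dx
&\le C\int_{A_k\cap B_R}\Big(r^{-q}s^{p(x)-q}(r|\nabla\eta|)^{p(x)}+F\bar w^{1-q}\Big)dx\\
&\le C\kappa\Lambda^qr^{-q}\Big(\frac r{R-\rho}\Big)^{\overline p}|A_k\cap B_R|.
\end{align*}
The inequality $|\nabla w|^q\le s^{q-p(x)}|\nabla w|^{p(x)}+s^q$ gives, on $A_0$,
$$\Lambda^q|\nabla V|^q\le\kappa^{-1}\bar w^{-q}|\nabla w|^{p(x)}+r^{-q}.$$
Using also $r|\nabla V|\le1+(r|\nabla V|)^q$, we obtain
$$\int_{A_k\cap B_\rho}r|\nabla V|\,dx\le C\Big(\frac r{R-\rho}\Big)^{\overline p}|A_k\cap B_R|,$$
where $C$ is independent of $\Lambda$ and $\eps$.

Rescale to $r=1$. The function $(V-k)^+$ vanishes on a subset of $B_\rho$ of measure at least $4^{-N}|B_\rho|$. The Sobolev--Poincar\'e inequality then gives, for $h>k$,
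$$(h-k)\,|A_h\cap B_\rho|^{1-1/N}\le C(R-\rho)^{-\overline p}\,|A_k\cap B_R|.$$
With $k_i=d(1-2^{-i})$, $\rho_i=1+2^{-i}$ and $y_i=|A_{k_i}\cap B_{\rho_i}|$, this reads
$$y_{i+1}\le\big(Cd^{-1}2^{(\overline p+1)i}y_i\big)^{N/(N-1)},\qquad y_0\le|B_2|.$$
So $y_i\to0$ for a large $d=d(N,\underline p,\overline p,\alpha,\gamma)$, that is, $\bar w\ge\ell e^{-d\Lambda}$ in $B_r$. Taking $C_0=d+1$ yields $w\ge(e^\Lambda-1)\eps\ge\eps$.
\end{proof}

In the examples we construct barriers and then solve a Dirichlet problem. Let $\Om$ be a Lipschitz domain and let $v\in\W(\Om)$ be bounded. The functional $\int_\Om|\nabla u|^{p(x)}/p(x)\,dx$ is strictly convex and has a unique minimizer $u$ in $v+W^{1,1}_0(\Om)$. By truncation, $\inf v\le u\le\sup v$. Its Euler--Lagrange equation holds for all test functions in $W_0^{1,1}(\Om)\cap\W(\Om)$. We call $u$ the $p(\cdot)$--harmonic function with boundary values $v$.

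\begin{lem}\label{comp}
Let $u$ be as above and let $U\subset\Om$ be open. Suppose that $w\in\W(U)$ is bounded, $\Delta_{p(x)}w\ge0$ in $\mathcal D'(U)$, and $(w-u)^+\in W_0^{1,1}(U)$. Assume either that $\nabla w$ is bounded, or that $\overline p<N$ and $\nabla w$ is bounded outside every neighbourhood of the origin. Then $w\le u$ in $U$.
\end{lem}

\begin{proof}
Let $\varphi=(w-u)^+$. If $\nabla w$ is bounded, then $\varphi$ is admissible in the inequality for $w$, by approximation in $W^{1,1}_0(U)$. In the other case the same is true of $(1-\eta_r)\varphi$, where $\eta_r$ is a cut-off function at scale $r$ around the origin. We may let $r\to0$, since $\varphi$ is bounded and $\int|\nabla\eta_r|^{p(x)}dx\le Cr^{N-\overline p}$. Subtracting the equation for $u$ and using strict monotonicity, we get $\nabla\varphi=0$.
\end{proof}

\section{Continuity of solutions}\label{s4}

\noindent\emph{Proof of Theorem} \ref{thm1}(i). Fix $x_0\in\Om$, and let $O(r)$ be the essential oscillation of $u$ in $B_r=B_r(x_0)$. Suppose, for a contradiction, that $O(r)\downarrow2\ell>0$ as $r\downarrow0$.

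Let $u_*$ and $u^*$ be the essential infimum and supremum of $u$ in $B_{2r}$. One of the functions $w=u-u_*$ and $w=u^*-u$ is at least $\ell$ on half of $B_r$. The first satisfies \eqref{sup} with $F=\|f\|_\infty$. For small $r$ so does the second, with the field $-a(x,-\xi)$. Indeed, where $u^*-u<\ell$ we have $u>u_*+\ell\ge\psi+\ell/2$, by the continuity of $\psi$. Hence $-\tau\varphi$ is admissible in Definition \ref{def} for small $\tau>0$.

Call $r$ \emph{good} if $J(4r)\le\sqrt{\log(1/r)}$. As $r\to0$ through good values, $\omega(4r)^2\log(1/r)\to0$. Since $\bar q/q\le e^{\omega(4r)}$, it follows that
$$(\ell/r)^{\bar q/q-1}\le\Lambda:=2J(4r)\qquad\text{and}\qquad \ell e^{-C_0\Lambda}\ge r$$
for all small good $r$. Case (a) of Lemma \ref{low} now gives
$$O(2r)-O(r)\ge\ell\,e^{-2C_0J(4r)}.$$
The left-hand side is nonnegative for all $r$, and is integrable near $0$ with respect to $dr/r$ because $O$ is bounded. On the radii that are not good, $e^{-2C_0J(4r)}\le e^{-\sqrt{\log(1/r)}}$, which is also integrable. This contradicts \eqref{cont} with $C_*=2C_0$. \qed

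\medskip

We turn to the example. For the rest of this section, $1<q<N$ is fixed,
$$\beta=N-q,\qquad \mu=\min\Big\{\frac1{26},\frac\beta{4q}\Big\},$$
and the constants $c,C>0$ depend only on $N$ and $q$. We first construct the cross-section of one layer. The function $H$ will be the logarithm of the conductivity, and $g$ the profile of a barrier.

\begin{lem}\label{prof}
For every large $m$ there are even functions $H\in C^{0,1}(\R)$ and $g\in C^{1,1}([-\frac34,\frac34])$ such that, with $\phi=g'/g$ and $R=(\mu^2+m^2\phi^2)^{1/2}$,
\begin{itemize}
\item[{\rm(a)}] $H(y)=0$ for $|y|\ge\frac14$, \ $0\le H\le q\log m+C$, \ and \ $|H'|\le Cm^2$;
\item[{\rm(b)}] $e^{-2}\le g\le4$, \ $g(\frac14)=1$, \ $g(\frac34)=4$, \ and \ $|\phi|+|\phi'|\le C$;
\item[{\rm(c)}] a.e.\ in $[-\frac34,\frac34]$,
$$\mathcal B:=(q-1)\phi^2+e^{-H}R^{2-q}\big(e^HR^{q-2}\phi\big)'\le\frac{\beta\mu}{4m^2}-c|\phi|.$$
\end{itemize}
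\end{lem}

\begin{proof}
It is enough to consider $y\ge0$. Let $\kappa=\beta\mu/(8q)$. Define a continuous function $\phi$ by
$$\phi=\frac{\kappa y}{m^2}\ \text{ on }[0,\tfrac18],\qquad \phi\text{ affine on }[\tfrac18,\tfrac14],\qquad\phi=\frac{15}{30y-13/2}\ \text{ on }[\tfrac14,\tfrac34],$$
and normalize $g(\frac14)=1$. Then $g=(30y-13/2)^{1/2}$ on $[\frac14,\frac34]$, and (b) follows.

The function $P(s)=(\mu^2+m^2s^2)^{(q-2)/2}s$ satisfies, for $s>0$,
$$\frac{sP'(s)}{P(s)}=1+(q-2)\frac{m^2s^2}{\mu^2+m^2s^2}\in(0,q].$$
Let $H$ be continuous, constant on $[0,\frac18]$, zero on $[\frac14,\infty)$, and
$$H(y)=\log\frac{P(15)}{P(\phi(y))}+15q\Big(\frac14-y\Big)\quad\text{on }[\tfrac18,\tfrac14].$$
We have $P(15)\le Cm^{q-2}$ and $P(\phi(\frac18))\ge cm^{-2}$, and $0\le\phi'/\phi\le Cm^2$ on $[\frac18,\frac14]$. This gives (a).

We check (c) on each interval. On $[0,\frac18]$ we have $\mathcal B\le q\kappa m^{-2}+Cm^{-4}$ and $\phi\le\kappa m^{-2}/8$. On $[\frac18,\frac14]$ we have $\mathcal B=(q-1)\phi^2-15q\phi\le-15\phi$. On $[\frac14,\frac34]$ we have $\phi'=-2\phi^2$ and $\phi\ge15/16$, so
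$$\mathcal B=-\big(q-1+O(m^{-2})\big)\phi^2\le-\tfrac12(q-1)\phi.$$
Thus (c) holds with $c=\min\{1,(q-1)/2\}$.
\end{proof}

\noindent\emph{Proof of Theorem} \ref{thm1}(ii). We define the exponent and then build a subsolution in the upper half-ball that is negative on the equator and stays above $e^{-4}$ in a cone.

\medskip
\emph{Step 1: the exponent.} Use the coordinates
$$t=\log\frac1{|x|},\qquad\theta=\arcsin\frac{|x_N|}{|x|}\in\Big[0,\frac\pi2\Big].$$
We work in the ball $B=\{t>t_0\}\cup\{0\}$, with $t_0$ large. The symbol $o(1)$ refers to $t\to\infty$, uniformly in all other variables. Choose smooth functions $\chi$ and $\vartheta$ of $\theta$ such that $0\le\chi\le1$ and
$$\chi=1\ \text{ for }\theta\le1.1,\qquad\chi=0\ \text{ for }\theta\ge1.2,$$
$$\vartheta=\theta\ \text{ for }\theta\le1.2,\qquad\vartheta'=0\ \text{ for }\theta\ge1.4.$$
Put
$$m=m(t)=\frac2\mu\log t,\qquad\zeta=t+m\theta,\qquad\xi=t-\frac{\vartheta(\theta)}m.$$
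For large integers $k$, let $m_k=m(k)$, so that $e^{-\mu m_k}=k^{-2}$. Let $H_k,g_k,\phi_k$ be given by Lemma \ref{prof} with parameter $m_k$. Define
$$h=\chi(\theta)\sum_kH_k(\zeta-k),\qquad p=q+\frac ht,\qquad p(0)=q.$$
The terms of the sum have disjoint supports. Where $|\zeta-k|\le1$ we have $|t-k|\le2m$, and so $m-m_k=O(m/t)$. Denoting by $D$ the gradient on the cylinder $\R\times S^{N-1}$, we get
\begin{equation}\label{h}
0\le h\le q\log m+C,\qquad|Dh|\le Cm^3.
\end{equation}
In particular, $p$ is even in $x_N$, continuous, locally Lipschitz away from $0$, and $\sup p<N$ for large $t_0$.

Let us verify \eqref{mod}. Let $|y|\le|x|=e^{-t}$ and $|x-y|=e^{-\tau}$, so that $\tau\ge t-\log2$. By \eqref{h}, both $\log(p(x)/q)$ and $\log(p(y)/q)$ lie between $0$ and $(\log\log t+C)/t$. If $\tau\le t+\sqrt t$, this bound is at most $(\log\log\tau+C+1)/\tau$. If $\tau>t+\sqrt t$, the gradient bound in \eqref{h} gives
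$$|\log p(x)-\log p(y)|\le C\,\frac{m^3}t\,e^{t-\tau}\le\frac1\tau.$$
This proves \eqref{mod}.

Since $(p-N)t=h-\beta t$, the change of variables gives, wherever $Dv\ne0$,
$$\Delta_{p(x)}v=e^{pt}|Dv|^{p-2}\,\mathcal Nv,$$
\begin{equation}\label{N}
\mathcal Nv:=\Delta_cv+(p-2)\frac{D^2v(Dv,Dv)}{|Dv|^2}-\beta v_t+Dh\cdot Dv+\log|Dv|\;Dp\cdot Dv.
\end{equation}
Here $\Delta_c$ is the Laplacian on the cylinder. On functions of $(t,\theta)$, it acts as $\partial_t^2+\partial_\theta^2-(N-2)\tan\theta\,\partial_\theta$. The barriers below are locally $C^{1,1}$ with nonvanishing gradient. Their fluxes are therefore locally Lipschitz, and it suffices to check the sign of $\mathcal N$ almost everywhere. In Steps 2--4 we work in $\{x_N>0\}$.

\medskip
\emph{Step 2: a barrier on each layer.} On the strip
$$S_k=\{|\zeta-k|\le\tfrac34,\ 0\le\theta\le1\}$$
we write $y=\zeta-k$; there $h=H_k(y)$. Set
$$v_k=e^{\mu(\xi-k)}g_k(y).$$
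We claim that $\mathcal Nv_k<0$ in $S_k$.

In the coordinates $(t,\theta)$,
$$D\zeta=(1,m_k)+O(m/t),\qquad D\xi=(1,-1/m_k)+O(m/t),$$
and the second derivatives of $\zeta$ and $\xi$ are $O(1/t)$. Moreover,
$$\tfrac\mu2v_k\le|Dv_k|\le Cmv_k,\qquad|D^2v_k|\le Cm^2v_k,\qquad|\log v_k|\le Cm.$$
Hence each of the following operations changes $\mathcal Nv_k/v_k$ by $O(m^C/t)=o(1)$: dropping the last term of \eqref{N}; replacing $p-2$ by $q-2$; and treating $\zeta$ and $\xi$ as affine functions with the orthogonal gradients $(1,m_k)$ and $(1,-1/m_k)$.

After these operations, $Dv_k=v_k(\mu D\xi+\phi_kD\zeta)$ and $|Dv_k|^2=\varkappa v_k^2R^2$, where $\varkappa=1+m_k^{-2}$. With the flat divergence in $(t,\theta)$, we find
$$e^{-h}|Dv_k|^{2-q}\,{\rm div}\big(e^h|Dv_k|^{q-2}Dv_k\big)=\varkappa v_k\big((q-1)\mu^2+m_k^2\mathcal B\big).$$
The remaining terms of \eqref{N} satisfy
$$-\beta\,\partial_tv_k-(N-2)\tan\theta\;\partial_\theta v_k\le v_k\big(-\beta\mu+Cm_k|\phi_k|+o(1)\big).$$
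By Lemma \ref{prof}(c) and $(q-1)\mu^2\le\beta\mu/4$,
$$\frac{\mathcal Nv_k}{v_k}\le-\frac{\beta\mu}2-(cm_k^2-Cm_k)|\phi_k|+o(1)<0,$$
as claimed. Now set
$$M(s)=e^{-4}+\frac1s,\qquad M_k=M(k-m_k+2),\qquad u_k=M_k-v_k.$$
The function $u_k$ is a subsolution in the interior of $S_k$.

\medskip
\emph{Step 3: a barrier around the axis.} Let $u_c=M(\xi)$. The function $\xi$ is smooth across the axis, $D\xi=(1,0)+O(1/m)$, and its Hessian on the cylinder is $O(1/m)$. For $\theta\le1.2$ we have $D\zeta\cdot D\xi=O(1/t)$ and $D\theta\cdot D\xi=O(1/m)$. Consequently,
$$Dh\cdot D\xi=O\Big(\frac{\log m}m\Big)+O\Big(\frac{m^2}t\Big)=o(1).$$
Also $M''/M'=O(1/t)$ and $\log|Du_c|=O(m)$. Therefore
$$\mathcal Nu_c=\xi^{-2}\big(\beta+o(1)\big)>0,$$
and $u_c$ is a subsolution.

\medskip
\emph{Step 4: gluing.} Put $s=m(1-\theta)$. In $S_k$,
\begin{equation}\label{xi}
\xi=k-m_k+s+y+o(1),\qquad E:=e^{\mu(\xi-k)}\ge e^{-\mu}k^{-2}.
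\end{equation}
Note also that $M_k-M_{k+1}=(1+o(1))k^{-2}$.

On the edge $y=\frac34$ of $S_k$, which lies inside $S_{k+1}$, we have $v_k=4E$ and $v_{k+1}=e^{-\mu}E$. Hence
$$u_{k+1}-u_k\ge3E-(1+o(1))k^{-2}>0.$$
On the edge $y=-\frac34$, similarly, $u_{k-1}-u_k\ge(4-e^\mu)E>0$. It follows that
$$V:=\max\{u_k:\ (t,\theta)\in S_k\}$$
is locally, in $\{0<\theta<1\}$, the maximum of at most two subsolutions. So it is a locally Lipschitz subsolution there.

We evaluate $V$ on three hypersurfaces.

On $\{\theta=0\}$ we have $\xi-k=y$, so $v_k\ge e^{-3}>M_k$. Thus $V<0$.

On $\{s=0\}$, \eqref{xi} gives $\xi<k-m_k+2$, so $u_c>M_k>u_k$. Thus $u_c>V$.

On $\{s=12\}$, \eqref{xi} gives $k-m_k+11\le\xi\le k-m_k+13$. So
$$M_k-u_c\ge(9+o(1))k^{-2},\qquad v_k\le4e^{13\mu}k^{-2}<7k^{-2}.$$
Thus $V>u_c$.

Define $\underline u=u_c$ for $s\le0$, $\underline u=\max\{u_c,V\}$ for $0\le s\le12$, and $\underline u=V$ for $s\ge12$. By the above, $w=\underline u^+$ is a bounded, locally Lipschitz subsolution in $B^+=B\cap\{x_N>0\}$. It vanishes near every point of $\{x_N=0\}\setminus\{0\}$, and $w\ge e^{-4}$ in the cone $\{\theta>1\}$. Moreover, $|\nabla w|\le Cm/|x|$. Since $\sup p<N$, the odd extension of $w$ belongs to $\W(B)$.

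\medskip
\emph{Step 5: conclusion.} Let $u$ be the $p(\cdot)$--harmonic function in $B$ whose boundary values are those of this odd extension. Since $p$ is even in $x_N$, uniqueness implies that $u$ is odd. Thus $u$ and $w$ have the same trace on $\partial B^+$, and Lemma \ref{comp} gives $u\ge w$ in $B^+$. Hence $u\ge e^{-4}$ in the upper half of the double cone $\{\theta>1\}$, and $u\le-e^{-4}$ in its lower half. \qed

\section{Density of smooth functions}\label{s5}

In this section $r_j=2^{-j}$ and $\omega_j=\omega(r_j)$. As $\omega$ is monotone, \eqref{dens} is equivalent to $\sum_jr_j^{\omega_j}=\infty$.

\medskip
\noindent\emph{Proof of Theorem} \ref{thm2}(i). The second assertion follows from the first by a partition of unity. By truncation and scaling, we may assume that $u$ has compact support and that $|u|\le1$. Let $b_0\in L^{p'(\cdot)}(\Om)$ and $b\in L^{p'(\cdot)}(\Om)^N$ be such that
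$$T(\varphi):=\int_\Om(b_0\varphi+b\cdot\nabla\varphi)\,dx$$
vanishes on $C^\infty_c(\Om)$, and hence on compactly supported Lipschitz functions. By the Hahn--Banach theorem, it is enough to show that $T(u)=0$.

Extend $u$ by zero and let
$$u^\#(x)=\sup_{r>0}\frac1{r|B_r|}\int_{B_r(x)}|u-u_{B_r(x)}|\,dy,$$
where $u_B$ is the mean of $u$ over $B$. Telescoping the means gives
$$|u(x)-u(y)|\le C|x-y|\big(u^\#(x)+u^\#(y)\big)$$
at Lebesgue points. Put $\lambda_j=12\cdot2^j$ and $E_j=\{u^\#>\lambda_j\}$. There is a $C\lambda_j$--Lipschitz function $u_j$, with $|u_j|\le1$, that equals $u$ a.e.\ outside $E_j$.

Each point of $E_j$ is the centre of a ball of radius less than $2/\lambda_j$, because $|u|\le1$, on which the mean of $|\nabla u|$ exceeds $2c\lambda_j$, by Poincar\'e's inequality. In particular, $u_j$ has compact support in $\Om$ for large $j$. By Vitali's lemma we can select disjoint such balls $B_i$ with $E_j\subset\bigcup_i5B_i$. They satisfy
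\begin{equation}\label{vit}
c\lambda_j|B_i|\le\int_{B_i\cap\{|\nabla u|>c\lambda_j\}}|\nabla u|\,dy.
\end{equation}
Thus $|E_j|\to0$, and
$$|T(u)|=|T(u-u_j)|\le\int_{E_j}\big(2|b_0|+|b||\nabla u|\big)dx+C\lambda_j\int_{E_j}|b|\,dx.$$
The first integral tends to zero. It remains to show that
\begin{equation}\label{liminf}
\liminf_{j\to\infty}\ \lambda_j\int_{E_j}|b|\,dx=0.
\end{equation}

Let $\tau_j=\lambda_j^{1-\omega_j}$. Since $\omega_j\downarrow0$, we have $\tau_{j+1}\ge\sqrt2\,\tau_j$ for large $j$. If $x\in5B_i$ and $y\in B_i$, then $|x-y|\le r_j$. So $p(y)\ge(1-\omega_j)p(x)$, that is, $\tau_j^{p(x)}\le\lambda_j^{p(y)}$. Using \eqref{vit},
\begin{align*}
\tau_j\int_{E_j}|b|\,dx&\le\sum_i\int_{5B_i}\tau_j^{p(x)}dx+\int_{\{|b|>\tau_j^{p(x)-1}\}}\tau_j|b|\,dx\\
&\le C\int_{\{|\nabla u|>c\lambda_j\}}\lambda_j^{p(y)-1}|\nabla u|\,dy+\int_{\{|b|>\tau_j^{p(x)-1}\}}\tau_j|b|\,dx.
\end{align*}
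Summing the two geometric series under the integral signs, we obtain
$$\sum_{j\ge j_0}\lambda_j^{-\omega_j}\cdot\lambda_j\int_{E_j}|b|\,dx\le C\int_\Om\big(|\nabla u|^{p(x)}+|b|^{p'(x)}\big)dx<\infty.$$
Since $\sum_j\lambda_j^{-\omega_j}=\infty$, \eqref{liminf} follows. \qed

\medskip
\noindent\emph{Proof of Theorem} \ref{thm2}(ii). Replacing $\omega$ by its minimum with a small constant, we may assume that $\omega\le1$ and $qe^\omega\le q+\eps$. Let $\delta=\min\{q-1,N-q\}$ and
$$e_j=\sum_{i\ge1}2^{-\delta|i-j|}\big(r_i^{\omega_i}+i^{-2}\big),\qquad\nu_j=e_jr_j^{q-N}.$$
Then $\sum_je_j<\infty$, \ $e_j\ge r_j^{\omega_j}+j^{-2}$ for $j\ge1$, \ and \ $1\le\nu_{j+1}/\nu_j\le2^{N-1}$.

Starting from $\mathcal C_0=[0,1]^{N-1}$, we construct sets $\mathcal C_j$, each a union of $n_j$ closed dyadic cubes of side $r_j$. If $n_j<\nu_{j+1}$, we keep all the children of every cube; otherwise we keep one child of every cube. By induction, $c\le n_j/\nu_j\le C$. Let $\mathcal C=\bigcap_j\mathcal C_j$, a null set of $\R^{N-1}$, and let $d(x')={\rm dist}(x',\mathcal C)$. In $\Om=B_N(0)$, with $x=(x',x_N)$, define
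$$p(x)=q\exp\Big(\omega\big(\tfrac12(|x_N|-d(x'))^+\big)\Big),\qquad u(x)=\max\Big\{-1,\min\Big\{1,\frac{x_N}{d(x')}\Big\}\Big\}.$$
Since $\omega$ is subadditive, $p$ has modulus $\omega$.

The function $u$ is absolutely continuous on almost every line parallel to an axis. Its gradient is bounded by $\sqrt2/d$ and vanishes outside $\{|x_N|\le d\}$, where $p=q$. The set $\{d\le r_j\}$ has measure at most $Cn_jr_j^{N-1}$. Hence
$$\int_\Om|\nabla u|^{p(x)}dx\le C+C\sum_jn_jr_j^{N-q}\le C+C\sum_je_j<\infty,$$
and $u\in\W(\Om)$.

Let $A=2\sqrt N+4$ and, for large $j$,
$$R_j=\mathcal C_j\times\{Ar_j/2\le|x_N|\le2Ar_j\}.$$
On $R_j$ we have $|x_N|-d\ge2r_j$. Therefore $u={\rm sign}\,x_N$ and $p\ge q(1+\omega_j)$ there. Put $\tau_j=e_j/r_j\ge1$. We claim that
\begin{equation}\label{tau}
\tau_j^{p(x)}\ge c\,r_j^{-q}\quad\text{on }R_j.
\end{equation}
It suffices to show that $e_j^{1+\omega_j}r_j^{-\omega_j}\ge c$. If $\omega_j\le j^{-1/2}$, this quantity is at least $e_j^{\omega_j}\ge j^{-2/\sqrt j}$. Otherwise it is at least $j^{-4}2^{\sqrt j}$. This proves \eqref{tau}.

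Let $\varphi\in\W(\Om)$ be continuous, and let $I_j^\pm$ be its mean over $\mathcal C_j\times\{Ar_j\le\pm x_N\le2Ar_j\}$. We apply Poincar\'e's inequality in each of the boxes that make up $R_j$, recalling that all cubes of $\mathcal C_j$ retain the same number of children. Then we use $|\nabla\varphi|\le\tau_j+\tau_j^{1-p(x)}|\nabla\varphi|^{p(x)}$ and \eqref{tau}. The result is
$$|I_j^\pm-I_{j+1}^\pm|\le\frac C{n_jr_j^{N-1}}\int_{R_j}|\nabla\varphi|\,dx\le Ce_j+C\int_{R_j}|\nabla\varphi|^{p(x)}dx.$$
By continuity, $I_j^+-I_j^-\to0$. The sets $R_j$ have bounded overlap, and $\nabla u=0$ a.e.\ on them. So, for all large $k$,
$$|I_k^+-I_k^-|\le C\sum_{j\ge k}e_j+C\int_\Om|\nabla\varphi-\nabla u|^{p(x)}dx.$$
If $u$ were a limit of such functions $\varphi$, we would get $2\le C\sum_{j\ge k}e_j$, which is false for large $k$. \qed

\section{The strong minimum principle}\label{s6}

For small $\kappa>0$ or large $k$, the equation $\omega(r)=\kappa/k$ has a unique solution $r=\omega^{-1}(\kappa/k)$. Counting the integers $k<\kappa/\omega(r)$ and integrating in $r$, we see that, for every $\kappa>0$ and large $k_0$,
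\begin{equation}\label{series}
\sum_{k\ge k_0}\omega^{-1}(\kappa/k)=\infty\quad\text{if and only if \eqref{osg} holds.}
\end{equation}

\noindent\emph{Proof of Theorem} \ref{thm3}(i). Let $\kappa=(\log2)/(8C_0)$ and, for large $k$,
$$r_k=\tfrac14\omega^{-1}(\kappa/k),\qquad\ell_k=r_ke^{-2C_0k}.$$
In any ball of radius $2r_k$ we have $\bar q/q-1\le2\kappa/k$. Hence condition (b) of Lemma \ref{low} holds with $r=r_k$, $\ell=\ell_k$, $\Lambda=2$, and $\eps=r_ke^{-2C_0(k+1)}\ge\ell_{k+1}$. If $B_{2r_k}(x)\subset\Om$, it follows that
\begin{equation}\label{step}
|\{u\ge\ell_k\}\cap B_{r_k}(x)|\ge2^{-N}|B_{r_k}|\quad\Longrightarrow\quad u\ge\ell_{k+1}\ \text{ in }B_{r_k}(x).
\end{equation}
The conclusion of \eqref{step} implies its hypothesis with $k+1$ in place of $k$, at every centre within distance $r_{k+1}/2$ of $x$.

If $u\not\equiv0$, take a density point $x_0$ of $\{u\ge\delta\}$ for some $\delta>0$, and join it to an arbitrary $y\in\Om$ by a polygonal path in $\Om$. For large $k$, \eqref{step} applies at $x_0$, and $2r_k$ is smaller than the distance from the path to $\partial\Om$. By \eqref{series}, we reach $y$ after finitely many steps. \qed

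\medskip
\noindent\emph{Proof of Theorem} \ref{thm3}(ii). Replacing $\omega$ by $\min\{\omega(r),\sqrt r\}$, for which \eqref{osg} still fails, we may assume that $\omega(r)\le\sqrt r$. Let $b\ge1$ be a constant to be fixed below. For $k\ge k_0$, with $k_0$ large, put
$$d_k=\omega^{-1}(2b/k)\ge k^{-2},\qquad z_k=4\sum_{j\ge k}d_j.$$
The series converges by \eqref{series}. Write $z=x_N$ and let
$$\Om=(\tfrac12,1)^{N-1}\times(-1,z_{k_0}).$$

Split $I_k=(z_{k+1},z_k)$ into four intervals of length $d_k$, numbered in increasing order. We define $p(z)$ and $\phi(z)$, both continuous in $I_k$, as follows; here $\kappa\in(0,1)$ is a small constant.
\begin{itemize}
\item On the first interval, $\phi=0$ and $p$ decreases linearly from $q$ to $q-b/k$.
\item On the second, $p$ is constant and $\phi$ increases linearly from $0$ to $\kappa d_k$.
\item On the third, $\log\phi$ is affine and $\phi$ increases to $d_k^{-1}\log k$. On the fourth, $\phi$ is constant. Over these two intervals, $p$ returns linearly to $q$.
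\end{itemize}
Set $p=q$ for $z\le0$. For large $k_0$ we have $p\ge\underline p$. In $I_k$, the concavity of $\omega$ gives
$$|\log p(z)-\log p(z')|\le\frac bk\min\Big\{1,\frac{|z-z'|}{d_k}\Big\}\le\frac12\,\omega(|z-z'|).$$
Since $p=q$ at the endpoints of every $I_k$, the exponent has modulus $\omega$.

Let $G'=\phi G$ for $z>0$, with $G(z_{k_0})=1/(k_0-1)!$, and let $G=0$ for $z\le0$. As $\int_{I_k}\phi\ge\log k$, we have $G\le1/(k-1)!$ in $I_k$. Consider
$$v(x)=G(z)\cos x_1.$$
For $z\in I_k$ and large $k$,
\begin{equation}\label{small}
v\ge G/2,\qquad\nabla v\ne0,\qquad\log|\nabla v|\le-\tfrac12k\log k.
\end{equation}
In particular, $v$ is Lipschitz in $\Om$.

We claim that $v$ is a supersolution. The eigenvalues of the matrix $I+(p-2)\nabla v\otimes\nabla v/|\nabla v|^2$ lie between $\lambda=\min\{1,\underline p-1\}$ and $q$. So there is $C_1=C_1(q)\ge1$ such that, in $I_k$,
$$|\nabla v|^{2-p}\Delta_{p(x)}v\le G\Big(-\frac\lambda2+C_1\big(\phi+\phi^2+|\phi'|\big)\Big)+p'(z)\,\phi\,v\log|\nabla v|,$$
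where $p'(z)$ now denotes the derivative of $p$. Choose $\kappa=\lambda/(6C_1)$ and $b=56C_1$.

On the first two intervals, the last term vanishes and $\phi+\phi^2+|\phi'|\le3\kappa$. So the right-hand side is nonpositive.

On the last two intervals, $d_k\ge k^{-2}$ gives $0\le\phi'/\phi\le5d_k^{-1}\log k$ for large $k$. Thus
$$\phi+\phi^2+|\phi'|\le7\phi\,d_k^{-1}\log k.$$
There $p'(z)=b/(2kd_k)$, so by \eqref{small} the last term is at most $-\frac b8G\phi\,d_k^{-1}\log k$. Again the right-hand side is nonpositive.

At each level $z=z_k$, the function $\phi$ drops to zero as $z$ increases. The vertical flux therefore jumps downwards, which contributes a negative measure to $\Delta_{p(x)}v$. Finally, the flux tends uniformly to zero as $z\downarrow0$. Hence $\Delta_{p(x)}v\le0$ in $\mathcal D'(\Om)$, as claimed.

Let $u$ be the $p(\cdot)$--harmonic function with boundary values $v$. Then $u\ge0$, and $u\not\equiv0$ because its trace is not zero. Lemma \ref{comp}, applied to $-v$ and $-u$, gives $u\le v$. Therefore $u=0$ in $\Om\cap\{x_N<0\}$. \qed

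\end{document}
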